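\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newtheorem{pro}{Proposition}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}

\begin{document}
\title{Asymptotics of the longest increasing circular subsequence of a random permutation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the length $C_n$ of the longest increasing subsequence of a uniformly random permutation of $n$ letters written around a circle. Albert, Atkinson, Nussbaum, Sack and Santoro proved that $\EE C_n\sim2\sqrt n$, and suggested on numerical grounds that the error is $O(n^{1/6})$. We show that the error is in fact asymptotic to $\frac14n^{1/6}(\log n)^{2/3}$. After an explicit centering and scaling, $C_n$ converges to the Gumbel law together with all its moments. We also express the lower-tail large deviation rate in terms of elementary functions. It vanishes to order $5/2$ at the typical value, in contrast with the third-order transition in Ulam's problem.
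\end{abstract}

\tableofcontents

\section{Introduction}

Let $\pi$ be a uniformly distributed permutation of $\{1,\dots,n\}$. This paper is concerned with the random variable
\begin{equation}
C_n=\max_{0\le j<n}\operatorname{LIS}(\pi_{j+1},\dots,\pi_n,\pi_1,\dots,\pi_j),
\end{equation}
where $\operatorname{LIS}$ is the length of the longest increasing subsequence of a word. Thus $C_n$ is the length of the longest increasing \emph{circular} subsequence, and $n-C_n$ is the least number of entries that must be moved to sort a circular list. Geometrically, $C_n$ is the largest number of points, out of $n$ random points of a torus, on an increasing loop that winds once in each direction.

The linear version $L_n=\operatorname{LIS}(\pi)$ is the subject of Ulam's problem. Logan and Shepp \cite{LS} and Vershik and Kerov \cite{VK} showed that $\EE L_n\sim2\sqrt n$. Baik, Deift and Johansson \cite{BDJ} proved that $n^{-1/6}(L_n-2\sqrt n)$ converges, with all moments, to the Tracy--Widom law. Their analysis starts from Gessel's formula \cite{Ge}: if $N$ is a Poisson variable with mean $a^2$, then
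\begin{equation}\label{Gessel}
\PP(L_N\le k)=e^{-a^2}\det\big(I_{i-j}(2a)\big)_{i,j=1}^k,
\end{equation}
where $I_m$ is the modified Bessel function. This determinant is the Gross--Witten--Wadia partition function \cite{GW,W}. Its third-order phase transition is visible in the lower tail of $L_n$: the rate
\begin{equation}\label{I0}
I^{\rm lin}(x)=-\lim_{n\to\infty}\frac1n\log\PP(L_n\le x\sqrt n),\qquad 0<x<2,
\end{equation}
is known explicitly and behaves like $(2-x)^3/12$ as $x\to2$; see \cite{DZ,Se}.

Much less is known on the circle, where no counterpart of \eqref{Gessel} seems to be available. Albert, Atkinson, Nussbaum, Sack and Santoro \cite{AANSS} proved that $\EE C_n\sim2\sqrt n$, and their numerical experiments led them to suggest that
\begin{equation}\label{guess}
|\EE C_n-2\sqrt n|=O(n^{1/6}).
\end{equation}
Kammoun \cite{Ka} extended the first-order result to a class of conjugation invariant random permutations. To our knowledge, the second term, the limit law and the lower tail of $C_n$ have all remained undetermined.

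Several related maxima have been studied. For chains with free endpoints on a cylinder, which arise in disk scheduling, Bachmat \cite{Ba} obtained bounds of order $n^{1/6}(\log n)^{2/3}$ for the second term. The first-order growth of the maxima of the Airy processes is determined in \cite{Pu,BB}, and a Gumbel law for the maximum of the Airy$_1$ process appears in the recent work of Chen and Pu \cite{CP}. For the Airy processes only one endpoint of the path varies, and the whole process is described by Fredholm determinants. In the circular problem both endpoints move together, and these formulas do not apply.

Here we find the limit law of $C_n$, the asymptotics of its moments, and its lower-tail rate. It follows in particular that \eqref{guess} is false.

\subsection{Statement of results}

\begin{thm}\label{thm1}
Define $G_n$ by
\begin{equation}\label{Gn}
C_n=2\sqrt n+\frac{n^{1/6}}{(\log n)^{1/3}}\Big(\frac14\log n-\frac13\log\log n-\log2\pi+G_n\Big).
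\end{equation}
Then $\PP(G_n\le x)\to\exp(-e^{-x})$ as $n\to\infty$ for every $x\in\RR$, and all moments of $G_n$ converge to those of this Gumbel law. In particular, with $\gamma_E$ denoting Euler's constant,
\begin{align}
\EE C_n&=2\sqrt n+\frac{n^{1/6}}{(\log n)^{1/3}}\Big(\frac14\log n-\frac13\log\log n+\gamma_E-\log2\pi+o(1)\Big),\label{mean}\\
\operatorname{Var}C_n&=\Big(\frac{\pi^2}{6}+o(1)\Big)\frac{n^{1/3}}{(\log n)^{2/3}}.
\end{align}
\end{thm}

\begin{thm}\label{thm2}
For $0<\alpha<\pi$, put
\begin{equation}\label{gchi}
g(\alpha)=\frac1\pi\Big(\alpha-\frac{\sin^2\alpha}{\alpha}\Big),\quad
\chi(\alpha)=\frac\alpha\pi(1-\alpha\cot\alpha),\quad
x(\alpha)=\frac{2\sin\alpha}{\alpha\sqrt{1-g(\alpha)}}.
\end{equation}
The function $x(\alpha)$ is a decreasing bijection from $(0,\pi)$ onto $(0,2)$, and for $x=x(\alpha)$ we have
\begin{equation}\label{rate}
-\lim_{n\to\infty}\frac1n\log\PP(C_n\le x\sqrt n)=I(x):=-\log\big(1-g(\alpha)\big)-\frac{x^2}{4}\chi(\alpha).
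\end{equation}
\end{thm}

\begin{rem}
As $\alpha\to0$, we have $x=2-\alpha^2/3+O(\alpha^3)$ and $I=2\alpha^5/(45\pi)+O(\alpha^6)$. Hence
\begin{equation}
I(x)\sim\frac{2\sqrt3}{5\pi}(2-x)^{5/2},\qquad x\to2,
\end{equation}
so the transition has a different order from that in \eqref{I0}. The upper tails, on the other hand, differ by at most a polynomial factor, since every rotation of $\pi$ is uniform:
\begin{equation}\label{sandwich}
\PP(L_n\ge k)\le\PP(C_n\ge k)\le n\,\PP(L_n\ge k).
\end{equation}
At $n=10^6$ the correction term in \eqref{mean} is only about $0.55\,n^{1/6}$, which makes the logarithm hard to detect by simulation.
\end{rem}

Theorem \ref{thm1} is proved within the double-sum scheme of Pickands \cite{Pi}; see Albin \cite{Al} for its non-Gaussian form. The main task is to describe a sliding window near a high maximum. We reduce it to two nested windows, and control their jump rates by a differential identity whose outcome is a sum of squares of Bessel functions. Theorem \ref{thm2} is proved by comparing the torus with Hammersley's process on a ring. For that process we adapt the Bethe ansatz calculation of Derrida and Lebowitz \cite{DL} and Derrida and Appert \cite{DA}, who found the exponent $5/2$ for the current of the exclusion process; see also \cite{GKW} for the five-vertex model.

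The paper is organized in the following way. Section \ref{sec2} introduces the Poisson model and proves the differential identity. Sections \ref{sec3} and \ref{sec4} treat this model at levels $k$ slightly above $2a$ and at levels $k=2\rho a$ with $0<\rho<1$, respectively. Theorems \ref{thm1} and \ref{thm2} are deduced in Sections \ref{sec5} and \ref{sec6}. The Appendix contains the estimates for Bessel functions.

\section{The Poisson model and the growth of Young diagrams}\label{sec2}

We write $A\lesssim B$ for $A=O(B)$. Let $\Pi$ be a Poisson process of unit intensity in the plane. A \emph{chain} is a set of points that increases strictly in both coordinates, and $\ell(B)$ is the largest size of a chain in $\Pi\cap B$. For a rectangle $B$ of area $c^2$, the variable $\ell(B)$ has the law of $\cL(c)=\ell((0,c]^2)$.

Let $\Pi_a$ be the doubly periodic extension of $\Pi\cap(0,a]^2$, define $\ell_a$ from $\Pi_a$ in the same way, and put
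\begin{equation}
\cC(a)=\max_{s\in\RR}\ \ell_a\big((s,s+a]\times(0,a]\big).
\end{equation}
Given that $(0,a]^2$ contains $n$ points, $\cC(a)$ has the law of $C_n$. Adding a point cannot decrease the maximum, so $C_n$ and $\cC(a)$ are stochastically increasing in $n$ and $a$.

We use two standard inequalities for a Poisson process on a bounded set. By the Harris inequality, two increasing events, or two decreasing events, are positively correlated. By the BK inequality \cite{vdB}, the probability that two increasing events are realized by disjoint sets of points is at most the product of their probabilities.

For the non-periodic process $\Pi$, let $H(s,t)=\ell((s,t]\times(0,a])$ and
\begin{equation}
X(s)=H(s,s+a),\quad \Lambda(t)=H(0,t),\quad Y(s)=H(s,a)+H(0,a+s)-H(0,a).
\end{equation}
We call $(s,s+a]\times(0,a]$ the \emph{window at $s$}. The process $X$ is stationary and right-continuous.

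Let $\lambda(t)$ be the Robinson--Schensted shape of $\Pi\cap((0,t]\times(0,a])$, and let $S(t)=\{\lambda_i(t)-i+1:i\ge1\}$ be its set of \emph{particles}. The largest particle is $\Lambda(t)$. We recall three facts from Borodin and Olshanski \cite[Section 1 and Theorems 2.3, 3.1, 3.3]{BO}. In them, $c=\sqrt{at}$ and $J_m=J_m(2c)$ is the Bessel function.

\begin{itemize}
\item[(a)] The law of $\lambda(t)$ is $M_c(\lambda)=e^{-c^2}c^{2|\lambda|}(\dim\lambda/|\lambda|!)^2$. The set $S(t)$ is determinantal with the symmetric kernel $\sum_{l\ge0}J_{x+l}J_{y+l}$, a result of \cite{BOO,J2}. In particular $\PP(j\in S(t))=\sum_{m\ge j}J_m^2$.
\item[(b)] The process $\lambda(t)$ is Markov. Put $r_j^\pm(\lambda)=(M_c(\lambda')/M_c(\lambda))^{1/2}$ if moving a particle from $j$ to $j\pm1$ turns $\lambda$ into a diagram $\lambda'$, and $r_j^\pm(\lambda)=0$ if this move is impossible. Then the move $j\to j+1$ has rate $\sqrt{a/t}\,r_j^+$. In reversed time, the move $j\to j-1$ has rate $\sqrt{a/t}\,r_j^-$.
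\item[(c)] Let $\varphi_t(m)$ and $\psi_t(m)$ be the coefficients of $z^m$ in $e^{tz-a/z}$ and $e^{az-t/z}$. For $t_1<t_2$, put $K_{ij}(x,y)=\sum_{l\ge0}\varphi_{t_i}(x+l)\psi_{t_j}(y+l)$. Then, with $1/m!=0$ for $m<0$,
\begin{multline}\label{twotime}
\PP\big(x\in S(t_1),\,y\in S(t_2)\big)=K_{11}(x,x)K_{22}(y,y)\\
-K_{12}(x,y)\Big(K_{21}(y,x)-\frac{(t_2-t_1)^{y-x}}{(y-x)!}\Big).
\end{multline}
\end{itemize}
The kernel in (c) is a conjugate of \cite[Eq.~(3.3)]{BO}; the factorial term is the residue produced by interchanging the two contours there.

From (a) and \eqref{A1} we obtain, for $0<\eta\le1$ and $x\in\RR$,
\begin{equation}\label{tail1}
\PP(\cL(c)\ge x)\le\sum_{j\ge x}\sum_{m\ge j}J_m^2\lesssim(c\eta^3)^{-1}e^{4c\sinh\eta-2\eta x}.
\end{equation}
Since $\sinh\eta\le\eta+\eta^3/6+\eta^5/60$, the choice $\eta=u^{1/2}c^{-1/3}$ gives
\begin{equation}\label{tail2}
\PP(\cL(c)\ge2c+uc^{1/3})\lesssim\exp\Big(-\frac43u^{3/2}\Big(1-\frac{u}{20c^{2/3}}\Big)\Big),\qquad1\le u\le c^{2/3}.
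\end{equation}

The next proposition connects the sliding window with the Markov process $\lambda(t)$. Part (ii) is a simple instance of the invariance phenomena studied in \cite{BGW,Da}.

\begin{pro}\label{P1}
{\rm(i)} Fix $0<s<a$. Almost surely $X(s)\ge Y(s)$, with equality if a longest chain in the window at $0$ and a longest chain in the window at $s$ have a common point.

{\rm(ii)} The processes $(H(s,a),H(0,a+s))$ and $(\Lambda((a-s)-),\Lambda(a+s))$, $0\le s<a$, have the same law.
\end{pro}

\begin{proof}
(i) Take chains realizing $H(0,a+s)$ and $H(s,a)$. Draw through them strictly increasing curves from $(0,0)$ to $(a+s,a)$ and from $(s,0)$ to $(a,a)$. The curves meet. Exchanging their parts above a meeting point gives chains in the windows at $0$ and $s$ with the same total size, so $X(s)\ge Y(s)$. Exchanging the upper parts of two longest chains at a common point gives the reverse inequality.

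(ii) Encode the points in $(0,a]^2$ by their ordered abscissas, their ordered ordinates, and the insertion and recording tableaux $P$ and $Q$. Given $\lambda(a)$, the pair (abscissas, $Q$) is independent of the pair (ordinates, $P$). The process $\Lambda(a+s)$ is a function of the second pair and of the points to the right of the square. The process $\Lambda((a-s)-)$ is a function of the first pair.

The half-turn of the square preserves the law of the points and the shape $\lambda(a)$. By Sch\"utzenberger's theorem \cite[Appendix A1.2]{St}, it replaces $Q$ by its evacuation, which depends on $Q$ only. It also interchanges $H(s,a)$ and $\Lambda((a-s)-)$. Hence, given $\lambda(a)$, these two processes have the same law, and each is independent of the process $\Lambda(a+s)$.
\end{proof}

We now derive the differential identity that controls the jump rates.

\begin{pro}\label{P2}
Let $\lambda$ have the law $M_c$ and the particle set $S$. Then
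\begin{equation}\label{diffid}
\EE r_j^+=\EE r_{j+1}^-=\frac12\frac{d}{dc}\sum_{m>j}\PP(m\in S)=\sum_{m\ge j}J_mJ_{m+1}.
\end{equation}
Consequently, for every real $\kappa$,
\begin{equation}\label{squares}
\EE\big[(r_j^\pm-\kappa)^2;\ j\in S\big]\le\sum_{m\ge j}(J_{m\pm1}-\kappa J_m)^2.
\end{equation}
\end{pro}

\begin{proof}
Both expectations in \eqref{diffid} equal the sum of $(M_c(\lambda)M_c(\lambda'))^{1/2}$ over the pairs related by the move $j\to j+1$. The number of particles above $j$ changes only through this move, and $dc/dt=\frac12\sqrt{a/t}$. So (b) gives the second equality. By (a), the sum being differentiated is $\sum_{m>j}(m-j)J_m^2$. Since $\frac12\frac{d}{dc}J_m^2=J_{m-1}J_m-J_mJ_{m+1}$, summation by parts gives the third equality.

By the definition of $r_j^\pm$, we also have
\[
\EE(r_j^\pm)^2=\PP(j\pm1\in S,\ j\notin S)\le\sum_{m\ge j}J_{m\pm1}^2.
\]
Expanding the square on the left of \eqref{squares} completes the proof.
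\end{proof}

\section{Asymptotics of $\cC(a)$: case $k$ slightly above $2a$}\label{sec3}

In this section, limits are taken along an arbitrary sequence of pairs $(a,k)$ with
\begin{equation}\label{regime}
a\to\infty,\qquad k=2a\cosh\theta\in\ZZ,\qquad \frac{a\theta^3}{\log a}\to\frac14.
\end{equation}
Then $\theta=a^{-1/3+o(1)}$ and $4a\sinh\theta-2\theta k=-\frac43a\theta^3+o(1)$. We put
\begin{equation}
w=\theta^{-2},\qquad\beta=\frac{e^{-4a\theta^3/3}}{4\pi a\theta^3}=a^{-1/3+o(1)}.
\end{equation}
Our goal is Proposition \ref{P7}.

\subsection{One-point estimates}

Take $\eta=\theta$ in \eqref{tail1} and use $2\sqrt{a(a+s)}\le2a+s$. This gives
\begin{equation}\label{one1}
\PP(\Lambda(a+s)\ge k+s+y)\lesssim\beta e^{-2\theta y},\qquad|s|\le a^{4/5},\ y\in\RR.
\end{equation}
For fixed $x\in\RR$, the event $B_x=\{\Lambda(a)\ge k+x/\theta\}$ satisfies
\begin{equation}\label{one2}
\PP(B_x)=\big(\tfrac14+o(1)\big)\beta e^{-2x}.
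\end{equation}
Indeed, let $\mathcal N$ count the particles of $S(a)$ in $[k+x/\theta,\infty)$. By (a), \eqref{A3} and dominated convergence based on \eqref{A1}, we have $\EE\mathcal N\sim\frac14\beta e^{-2x}$. The symmetry of the kernel gives $\EE\mathcal N(\mathcal N-1)\le(\EE\mathcal N)^2$, and \eqref{one2} follows.

Let $U_\pm(t)=\sqrt{a/t}\,r^\pm_{\Lambda(t)}(\lambda(t))$ be the forward and backward jump rates of $\Lambda$. For fixed $R$ and $K$, we have, uniformly for $0\le s\le Rw$,
\begin{equation}\label{rates}
\EE\big[(U_\pm(a\pm s)-e^{\mp\theta})^2;\ \Lambda(a\pm s)\ge k\pm s-K/\theta\big]=o(\theta^2\beta).
\end{equation}
To see this, sum \eqref{squares} with $\kappa=e^{\mp\theta}$ over $j\ge k\pm s-K/\theta$ and use \eqref{A2}. The computation is the one leading to \eqref{one1}, with an extra factor $(a\theta)^{-1}=o(\theta^2)$. The factor $\sqrt{a/t}=1+O(w/a)=1+o(\theta)$ contributes $o(\theta^2\beta)$, again by \eqref{one1}.

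\subsection{Local behavior near a high value}

Let $Z(v)=\sqrt2\,\mathsf B(v)-2v$, where $\mathsf B$ is a standard Brownian motion, and let $\xi$ be an independent exponential variable with mean $1/2$.

\begin{pro}\label{P3}
{\rm(i)} Fix $x\in\RR$. Conditionally on $B_x$, the finite-dimensional distributions of $\theta(X(vw)-k)$, $v\ge0$, converge to those of $x+\xi+Z(v)$.

{\rm(ii)} Uniformly for $x\in[-1,0]$ and $\delta,\eta\in(0,1]$,
\begin{equation}\label{incr}
\PP\Big(X(0)\ge k+\frac x\theta,\ X(\delta w)<k+\frac{x-\eta}{\theta}\Big)\lesssim\beta\,\frac{\delta^2+\delta\theta^2}{\eta^4}.
\end{equation}
\end{pro}

\begin{proof}
Put $N_+(s)=\Lambda(a+s)-\Lambda(a)$ and $N_-(s)=\Lambda(a)-\Lambda((a-s)-)$. By Proposition \ref{P1}(ii), the pair $(X(0),Y-X(0))$ has the law of $(\Lambda(a),N_+-N_-)$. Consider the filtration that reveals $\lambda$ in both directions from time $a$. By the Markov property, $N_\pm$ are counting processes without common jumps, with compensators
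\[
A_\pm(s)=\int_0^sU_\pm(a\pm s')\,ds'.
\]
This remains true after conditioning on $B_x$.

(i) Fix $R$ and $K$. Let $\tau$ be the minimum of $Rw$ and the first time at which one of $|N_\pm(s)-s|$ is at least $K/\theta$. By \eqref{one2}, \eqref{rates} and the Cauchy--Schwarz inequality,
\[
\EE\Big[\sup_{s\le\tau}|A_\pm(s)-se^{\mp\theta}|\ \Big|\ B_x\Big]=o(w\theta)=o(1/\theta).
\]
By Meyer's time-change theorem \cite{Me}, $N_\pm=\widetilde N_\pm\circ A_\pm$ for two independent unit Poisson processes $\widetilde N_\pm$. The functional central limit theorem for $\widetilde N_\pm$ then gives
\[
\theta\big(N_\pm(vw)-vw\big)=\theta\big(\widetilde N_\pm(vw)-vw\big)\mp v+o(1)
\]
in probability, uniformly for $vw\le\tau$. In particular, the upper limit of $\PP(\tau<Rw\mid B_x)$ tends to zero as $K\to\infty$. Thus $\theta(N_+-N_-)(vw)$ converges to $Z(v)$.

This holds for every $x$, with the same limit. Together with \eqref{one2}, it shows that $\theta(Y(vw)-k)$ converges to $x+\xi+Z(v)$, with $\xi$ independent of $Z$.

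Finally, suppose that $B_x$ occurs and $X(s)\ne Y(s)\ge k-K/\theta$. By Proposition \ref{P1}(i), the windows at $0$ and $s$ contain disjoint chains of sizes at least $k+x/\theta$ and $k-K/\theta$. By the BK inequality this has probability $O(\beta^2)=o(\beta)$. Hence $Y$ may be replaced by $X$.

(ii) Put $t=\delta w$ and $y=\eta/(2\theta)$. Since $X\ge Y$, it suffices to bound $\PP(B_x,\ |N_\pm(t)-t|\ge y)$ for each sign. We drop the sign, and let $\tau$ be the minimum of $t$ and the first time at which $|N(s)-s|\ge y$. On $B_x$ we have $\Lambda(a\pm s)\ge k\pm s-2/\theta$ for $s<\tau$. So \eqref{one1} and \eqref{rates} show that $\Delta=\int_0^\tau|U(a\pm s)-1|\,ds$ satisfies
\[
\EE[\Delta^2;B_x]\lesssim\beta t^2\theta^2.
\]
The martingale $N-A$ has quadratic variation $N$, and $A(\tau)\le t+\Delta$. By the Burkholder--Davis--Gundy inequality,
\[
\EE[(N-A)(\tau)^4;B_x]\lesssim\EE[N(\tau)^2;B_x]\lesssim\EE[A(\tau)+A(\tau)^2;B_x]\lesssim\beta(t+t^2).
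\]
If $|N(t)-t|\ge y$, then $\Delta\ge y/2$ or $|(N-A)(\tau)|\ge y/2$. Markov's inequality gives the bound $O(\beta t^2\theta^2y^{-2}+\beta(t+t^2)y^{-4})$, which implies \eqref{incr}.
\end{proof}

\begin{pro}\label{P4}
For a fixed integer $R\ge1$,
\begin{equation}
\PP\Big(\max_{0\le s\le Rw}X(s)\ge k\Big)=\Big(\frac{\mathcal H(R)}4+o(1)\Big)\beta,\qquad
\mathcal H(R)=\EE\exp\Big(2\max_{[0,R]}Z\Big).
\end{equation}
Moreover, $\mathcal H(R)\sim4R$ as $R\to\infty$.
\end{pro}

\begin{proof}
Let $\Gamma_i=2^{-i}\ZZ\cap[0,R]$ and $X_i^*=\max_{v\in\Gamma_i}\theta(X(vw)-k)$. Decompose the event $\{X_i^*\ge x\}$ according to the last grid point at which the level is reached. Stationarity, \eqref{one2} and Proposition \ref{P3}(i) give, for fixed $i$ and $x$,
\begin{equation}\label{grid}
\frac{\PP(X_i^*\ge x)}{\beta}\to\frac{e^{-2x}}4\mathcal H_i,\qquad
\mathcal H_i=\sum_{j=0}^{R2^i}\PP\big(\xi+Z(l2^{-i})<0,\ 1\le l\le j\big).
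\end{equation}
Since $\EE e^{2Z(v)}=1$, the measure $2e^{-2y}dy$ on $\RR$ is invariant for $Z$. The same decomposition under this measure yields
\[
\mathcal H_i=\int_\RR2e^{-2y}\,\PP\Big(y+\max_{\Gamma_i}Z\ge0\Big)dy=\EE\exp\Big(2\max_{\Gamma_i}Z\Big).
\]
So $\mathcal H_i$ increases to $\mathcal H(R)$, which proves the lower bound.

For the upper bound, let $i_1=\lceil10\log_2a\rceil$. The jump times of $X$ in $[0,Rw]$ belong to a Poisson process of rate $2a$. Outside an event of probability $O(a^2w^22^{-i_1})=o(\beta)$, each interval of the grid $w\Gamma_{i_1}$ contains at most one of them, and then the maximum of $X$ is attained on this grid.

Put $x_i=-\sum_{l=i+1}^{i_1}l^{-2}\ge-1/i$, and fix $i_0\ge1$. Suppose that $X^*_{i_1}\ge0$ and $X^*_{i_0}<-1/i_0$. Then $X_i^*\ge x_i$ and $X_{i-1}^*<x_i-i^{-2}$ for some $i\in(i_0,i_1]$. The maximum $X_i^*$ is attained at a point of $\Gamma_i\setminus\Gamma_{i-1}$, whose right neighbor lies in $\Gamma_{i-1}$. By stationarity and \eqref{incr}, the probability of this is
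\[
\lesssim R\beta\sum_{i_0<i\le i_1}i^8(2^{-i}+\theta^2)\le R\beta\Big(\sum_{i>i_0}i^82^{-i}+o(1)\Big).
\]
Now use \eqref{grid} with $x=-1/i_0$, and let $i_0\to\infty$.

Finally, the change of measure by the martingale $e^{2Z}$ reverses the drift of $Z$. Hence, for $y>0$,
\[
e^{2y}\,\PP\Big(\max_{[0,R]}Z>y\Big)=\PP\Big(\max_{v\le R}(\sqrt2\,\mathsf B(v)+2v)>y\Big).
\]
Integration gives $\mathcal H(R)=1+2\,\EE\max_{v\le R}(\sqrt2\,\mathsf B(v)+2v)=4R+O(\sqrt R)$.
\end{proof}

\subsection{Two-point estimates}

\begin{pro}\label{P5}
Uniformly for $0<s\le a^{4/5}$,
\begin{equation}
\PP\big(\Lambda(a-s)+\Lambda(a+s)\ge2k\big)\lesssim\beta\big(e^{-s\theta^2}+a^{-1/8}\big).
\end{equation}
\end{pro}

\begin{proof}
Suppose first that $s\ge a\theta$, and put $c_\pm=\sqrt{a(a\pm s)}$. Then $c_++c_-\le2a-a\theta^2/4$, while $k\ge2a+a\theta^2$. So the event forces $\Lambda(a\pm s)\ge2c_\pm+\frac54a\theta^2$ for one of the signs. By \eqref{tail2}, its probability is at most $a^{-(5/4)^{3/2}/3+o(1)}$. This suffices, because $\frac13(5/4)^{3/2}>\frac13+\frac18$.

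Now let $s<a\theta$, $t_1=a-s$ and $t_2=a+s$. The numbers $t_ie^\theta-ae^{-\theta}$ and $ae^\theta-t_ie^{-\theta}$ are at least $a\theta/2$. Hence \eqref{A1} gives
\[
|K_{ij}(x,y)|\lesssim\beta\theta\exp\big((t_i-a)e^\theta-(t_j-a)e^{-\theta}-\theta(x+y-2k)\big).
\]
With $m=x+y-2k$, formula \eqref{twotime} becomes
\begin{equation}\label{two2}
\PP\big(x\in S(t_1),y\in S(t_2)\big)\lesssim\beta^2\theta^2e^{-2\theta m}+\beta\theta e^{-\theta m}e^{-2s\cosh\theta}\frac{(2s)^{y-x}}{(y-x)!}.
\end{equation}
By \eqref{one1}, at a cost of $O(\beta a^{-2})$ we may assume that $\Lambda(a\pm s)\le k\pm s+\theta^{-1}\log a$ for both signs. It then remains to sum \eqref{two2} over $m\ge0$ and $|x-k+s|\le\theta^{-1}\log a$. The first term contributes $O(\beta^2\log a)$. The second, summed over all $m\ge0$ and all $y-x\ge0$, contributes $O(\beta e^{-2s(\cosh\theta-1)})=O(\beta e^{-s\theta^2})$.
\end{proof}

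\begin{pro}\label{P6}
Uniformly for $a^{7/10}\le T\le a^{3/4}$,
\begin{equation}
\PP\Big(\max_{0\le s\le T}X(s)\ge k\Big)=(1+o(1))\,T\theta^2\beta.
\end{equation}
\end{pro}

\begin{proof}
Let $E_j$ be the event that $X(s)\ge k$ for some $s\in[jw,(j+1)w]$. We claim that
\begin{equation}\label{pair}
\PP(E_0\cap E_j)\lesssim\beta(e^{-j/2}+a^{-1/8}),\qquad1\le j\le T/w.
\end{equation}
By the BK inequality and Proposition \ref{P4}, the two events are realized by disjoint chains with probability $O(\beta^2)$. Let $E$ be the event that they are realized by chains with a common point, in windows at $s_1$ and $s_2$, say. Exchanging the upper parts, we get on $E$
\[
H(s_1,s_2+a)+H(s_2,s_1+a)\ge2k.
\]

We replace $s_1,s_2$ by deterministic endpoints by prolonging the chains, a device used in \cite{BSS}. Put $h=\theta^{-3}$, condition on the points in $\RR\times(0,a]$, and consider the rectangles
\begin{align*}
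&(-h,s_1]\times(-h,0],&&(s_1+a,\,a+h]\times(a,a+h],\\
&(jw-h,s_2]\times(-h,0],&&(s_2+a,\,jw+a+h]\times(a,a+h].
\end{align*}
The two areas in each row are $h(h+d)$ and $h(h-d)$ for some $d\in[0,w]$, and
\[
2\sqrt{h(h+d)}+2\sqrt{h(h-d)}\ge4h-2w^2/h=4h-2/\theta.
\]
By \cite{BDJ}, $\PP(\cL(c)\ge2c)$ is bounded away from zero for large $c$. By the Harris inequality, so is the conditional probability that all four rectangles contain chains of size at least twice the square root of their area. When this happens,
\[
\ell\big((-h,jw+a+h]\times(-h,a+h]\big)+\ell\big((jw-h,a+h]\times(-h,a+h]\big)\ge2k',
\]
where $k'=\lfloor k+4h-2/\theta\rfloor$. Let primes refer to the pair $(a',k')$ with $a'=a+2h$. A translation and Proposition \ref{P1}(ii) give
\[
\PP(E)\lesssim\PP\big(\Lambda'(a'+jw)+\Lambda'(a'-jw)\ge2k'\big).
\]
We have $k'-2a'=k-2a+O(1/\theta)$. So $a'/a$ and $\theta'/\theta$ are both $1+O(1/(a\theta^3))$, and $a'\theta'^3=a\theta^3+O(1)$. Hence $(a',k')$ satisfies \eqref{regime} and $\beta'\lesssim\beta$. Proposition \ref{P5} now proves \eqref{pair}.

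Group the events $E_j$ into blocks of $R$ consecutive ones. The number of blocks contained in $[0,T]$ and the number needed to cover it are both $(1+o(1))T/(Rw)$. In each block, at most $\min(j,R)$ indices $i$ have $i+j$ in a later block. Since $T/w\le a^{1/12+o(1)}$, \eqref{pair} gives
\[
\sum_{1\le j\le T/w}\min(j,R)\,\PP(E_0\cap E_j)\lesssim\beta\big(1+Ra^{-1/24+o(1)}\big).
\]
By the Bonferroni inequalities and Proposition \ref{P4},
\[
\frac{\PP(\max_{[0,T]}X\ge k)}{T\theta^2\beta}=\frac{\mathcal H(R)}{4R}+O(1/R)+o(1).
\]
Letting $R\to\infty$ completes the proof.
\end{proof}

\subsection{From the strip to the torus}

\begin{pro}\label{P7}
Under \eqref{regime}, with $\mu=a\theta^2\beta=e^{-4a\theta^3/3}/(4\pi\theta)$,
\begin{equation}
\PP(\cC(a)<k)=e^{-(1+o(1))\mu}+O(a^{-1/30}).
\end{equation}
\end{pro}

\begin{proof}
Put $D=a^{7/10}$. We first localize long chains, following \cite{J1}. Suppose that a chain in $(0,a]^2$ with at least $2a$ points visits a square $(i,i+1]\times(j,j+1]$ with $|i-j|\ge D/2-1$. The chain lies in the union of two rectangles, of areas $c_1^2=(i+1)(j+1)$ and $c_2^2=(a-i)(a-j)$. For large $a$,
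\[
2c_1+2c_2\le2a+2-\frac{(i-j)^2}{2(a+1)}\le2a-\frac{a^{2/5}}{10}.
\]
So for $l=1$ or $l=2$, the $l$-th rectangle contains a chain of size at least $2c_l+a^{2/5}/20$. Apply \eqref{tail2} with $c=c_l+a^{2/5}/80$ and $u=a^{1/20}$, and sum over $i,j$. The probability of such a chain is $O(a^2\exp(-a^{3/40}))$.

Each fixed window, in $\Pi$ or in $\Pi_a$, contains a unit Poisson process. We may therefore sum this bound over a grid of $O(a^6)$ values $s\in[0,a]$, of mesh at most $a^{-5}$ and containing $0$ and $a$. With probability $1-O(1/a)$, the abscissas of the points of $\Pi$ in $(0,2a]\times(0,a]$ are $a^{-4}$-separated modulo $a$. In that case every window contains the same points as the window at an adjacent grid point. Thus, for $\Pi$ and for $\Pi_a$, the following holds with probability $1-O(1/a)$: for every $s\in[0,a]$, every chain of size $k$ in the window at $s$ lies in the band $|x-y-s|\le D$.

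Let $m=\lceil a^{1/4}\rceil$ and $T=a/m$. For $0\le i<m$, let $A_i$ be the event that, for some $s\in[iT,(i+1)T-3D]$, the window at $s$ contains a chain of $\Pi_a$ of size $k$ lying in its band. This event depends only on the points in the parallelogram
\[
0<y\le a,\qquad iT-D\le x-y\le(i+1)T-2D.
\]
These parallelograms embed disjointly in the torus. Hence the $A_i$ are independent, and their probabilities do not change if $\Pi_a$ is replaced by $\Pi$. Since $\mu=a^{o(1)}$, Proposition \ref{P6} gives $\PP(A_i)=(1+o(1))\mu/m$.

In the same way, the corresponding events for the $m$ omitted intervals of length $3D$ have total probability $O(mD\mu/a)=a^{-1/20+o(1)}$. Therefore
\[
\PP(\cC(a)<k)=\big(1-(1+o(1))\mu/m\big)^m+O(a^{-1/30}),
\]
and the proposition follows.
\end{proof}

\section{Asymptotics of $\cC(a)$: case $k=2\rho a$, $0<\rho<1$}\label{sec4}

Write $\rho=\sin\alpha/\alpha$ with $0<\alpha<\pi$. Differentiating \eqref{gchi}, we find
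\begin{equation}\label{deriv}
\pi\chi'(\alpha)=(1-\alpha\cot\alpha)^2+\alpha^2>0,\qquad g'(\alpha)=\rho^2\chi'(\alpha).
\end{equation}
This section is devoted to the following result.

\begin{pro}\label{P8}
We have $\lim_{a\to\infty}a^{-2}\log\PP(\cC(a)\le2\rho a)=-\sigma(\rho)$, where
\begin{equation}
\sigma(\rho)=g(\alpha)-\rho^2\chi(\alpha)=\frac1\pi\Big(\alpha+\sin\alpha\cos\alpha-\frac{2\sin^2\alpha}{\alpha}\Big).
\end{equation}
\end{pro}

\subsection{Hammersley's process on a ring}

Let $p\ge2$ and $L>0$. A \emph{state} is a nondecreasing sequence $(x_i)_{i\in\ZZ}$ with $x_{i+p}=x_i+L$. Its height function is $h(x)=\max\{i:x_i\le x\}$. Take a unit Poisson process on $(\RR/L\ZZ)\times(0,\infty)$, lifted to the half-plane. At time $y$, each point $(x,y)$ moves to $x$ the particle $i$ for which $x_{i-1}<x\le x_i$.

This is the periodic version of the process in \cite{AD}. It preserves the coordinatewise order of states. By induction on the points, its height function satisfies
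\begin{equation}\label{var}
h_{y'}(x')=\max_{x\le x'}\big\{h_y(x)+\ell\big((x,x']\times(y,y']\big)\big\},\qquad y\le y',
\end{equation}
where $\ell$ now refers to the lifted points. The total displacement is
\begin{equation}\label{disp}
\mathcal D(y)=\sum_{i=1}^p\big(x_i(0)-x_i(y)\big)=\int_0^L\big(h_y(x)-h_0(x)\big)dx.
\end{equation}

\begin{pro}\label{P9}
Fix $\alpha\in(0,\pi)$. There are real numbers $\chi_p$ and $g_p$, independent of $L$ and tending to $\chi(\alpha)$ and $g(\alpha)$ as $p\to\infty$, such that
\begin{equation}\label{mgf}
\EE\exp\Big(-\frac pL\chi_p\,\mathcal D(y)\Big)=\exp\big(-Lyg_p+O(1)\big).
\end{equation}
For fixed $p$, $L$ and $\alpha$, the error is uniform in $y$ and in the initial state.
\end{pro}

\begin{proof}
With $x_0=x_p-L$, the generator is
\[
\mathcal GF=\sum_{i=1}^p\int_{x_{i-1}}^{x_i}F(x_1,\dots,x_{i-1},x,x_{i+1},\dots,x_p)\,dx-LF.
\]
We use a determinantal Bethe function, as for the exclusion process \cite{GM}. Let $W$ be the principal branch of the Lambert function. For $r>0$ and $1\le j\le p$, put
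\[
v_j=W\big(re^{i\pi(2j-1-p)/p}\big),\qquad z_j=\frac pLv_j,\qquad
F=\frac{\det\big(z_j^{l-1}e^{z_jx_l}\big)_{l,j=1}^p}{\det\big(z_j^{l-1}\big)_{l,j=1}^p}.
\]
The $z_j$ are distinct and nonzero. They are permuted by complex conjugation, so $F$ is real. Moreover, $z_j^pe^{Lz_j}$ does not depend on $j$.

Integrating row $l$ of the numerator over $(x_{l-1},x_l)$ gives $z_j^{l-2}e^{z_jx_l}-z_j^{l-2}e^{z_jx_{l-1}}$. The second term is row $l-1$ if $l\ge2$, and a multiple of row $p$ if $l=1$, so it does not contribute. The first terms, summed over $l$, multiply the determinant by $\sum_j1/z_j$. Thus $\mathcal GF=-Lg_pF$, where we define
\[
g_p=1-\frac1p\sum_j\frac1{v_j},\qquad\chi_p=\frac1p\sum_jv_j.
\]
The function $f=F\exp(-\frac pL\chi_p\sum_lx_l)$ is invariant under a common translation of the particles. It is therefore a continuous function on the compact simplex of gaps, and it equals $1$ when $x_1=\dots=x_p$.

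We claim that $f>0$ for every $r$. The function $F$ is entire in the $z_j$, and equals $1$ at $z=0$, because the Taylor coefficients of the functions $z^{l-1}e^{zx_l}$ form a unitriangular matrix. So the set of $r$ with $f>0$ contains all small $r$, and it is open. At a limit point of this set we have $F\ge0$. If $F$ vanished at some state, the eigenvalue equation and continuity would make it vanish whenever one $x_l$ is moved within $[x_{l-1},x_l]$. Moving $x_2,\dots,x_p$ in turn to $x_1$ would give a contradiction. So the set is also closed in $(0,\infty)$, and the claim follows.

Jumps occur at total rate $L$ and have length at most $L$. Hence $\EE F(x(y))=e^{-Lyg_p}F(x(0))$. Since $f$ is bounded above and away from zero, this gives \eqref{mgf}.

Now choose $r=(\alpha/\sin\alpha)e^{-\alpha\cot\alpha}$. As $\phi$ runs over $(-\pi,\pi)$, the point $v=W(re^{i\phi})$ describes an arc from $\bar\omega$ to $\omega$ which crosses the real axis only at $W(r)>0$. Here
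\[
\omega=-\alpha\cot\alpha+i\alpha=\frac{\alpha}{\sin\alpha}e^{i(\pi-\alpha)}.
\]
Along the arc, $i\,d\phi=(1+1/v)\,dv$. The sums defining $\chi_p$ and $g_p$ are Riemann sums, so
\begin{align*}
\chi_p&\to\frac1{2\pi i}\int_{\bar\omega}^{\omega}(1+v)\,dv=\frac1\pi\operatorname{Im}\Big(\omega+\frac{\omega^2}2\Big)=\chi(\alpha),\\
1-g_p&\to\frac1{2\pi i}\int_{\bar\omega}^{\omega}\Big(\frac1v+\frac1{v^2}\Big)dv=\frac1\pi\Big(\pi-\alpha+\frac{\sin^2\alpha}{\alpha}\Big)=1-g(\alpha).\qedhere
\end{align*}
\end{proof}

\subsection{The upper bound in Proposition \ref{P8}}

Suppose that $\cC(a)\le k=2\rho a$. We shall construct a state that moves slowly on the ring of length $a$. For integers $m,m'\ge0$, put
\[
G(m,m')=\ell_a\big((0,ma]\times(0,m'a]\big).
\]
This function is superadditive.

First we show that $G(m,m)\le km$. Draw a strictly increasing curve $x=\zeta(y)$ from $(0,0)$ to $(ma,ma)$ through a longest chain. Cut it into the pieces $\zeta_j(y)=\zeta(y+ja)-ja$, where $0\le y\le a$ and $0\le j<m$. The multisets $\{\zeta_j(a)\}$ and $\{\zeta_j(0)+a\}$ coincide. Sorting the values $\zeta_j(y)$ for each $y$ therefore gives $m$ strictly increasing curves, each joining some $(s,0)$ to $(s+a,a)$. Counted with multiplicity, they carry the same points of $\Pi_a$ as the pieces. Each carries at most $k$ points, which proves the bound.

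Next, let $m'>m$ and $l>l'$. The vector $(l-l')(m,m')+(m'-m)(l,l')$ lies on the diagonal. Superadditivity and the bound just proved give
\[
\frac{G(m,m')-km}{m'-m}\le\frac{kl-G(l,l')}{l-l'}.
\]
Let $q_0$ be the supremum of the left side. The choices $(m,m')=(0,1)$ and $(l,l')=(1,0)$ show that $0\le q_0\le k$, and we obtain $G(m,m')\le(k-q_0)m+q_0m'$ for all $m,m'\ge0$. Put $p=\lceil k-q_0+\sqrt a\,\rceil$ and $q=\lceil q_0\rceil$. Then
\begin{equation}\label{pq}
p\ge\sqrt a,\qquad q\ge0,\qquad p+q\le2\rho a+\sqrt a+2,
\end{equation}
and $G(m,m')\le pm+qm'$. By the last bound, the integer-valued function
\[
\widehat h(x,y)=\max_{\substack{m,m'\in\ZZ\\ ma\le x,\ m'a\le y}}\big\{pm+qm'+\ell_a\big((ma,x]\times(m'a,y]\big)\big\}
\]
is finite. It is right-continuous in $x$, and for $x\le x'$, $y\le y'$ it satisfies
\begin{gather*}
\widehat h(x+a,y)=\widehat h(x,y)+p,\qquad\widehat h(x,y+a)=\widehat h(x,y)+q,\\
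\widehat h(x',y')\ge\widehat h(x,y)+\ell_a\big((x,x']\times(y,y']\big).
\end{gather*}
Run the process with $L=a$ from $h_0=\widehat h(\cdot,0)$ up to time $a$, using the points of $\Pi_a$. By \eqref{var} we have $h_a\le h_0+q$, and hence $x_i(a)\ge x_{i-q}(0)$ for all $i$.

This initial state depends on $\Pi_a$, so we discretize it. Round its particles up to the grid $(a/\lceil a\rceil)\ZZ$. By monotonicity, the process started from the rounded state satisfies
\begin{equation}\label{slow}
x_i(a)\ge x_{i-q}(0)-1\qquad\text{for all }i.
\end{equation}
Up to relabeling, there are only $e^{O(a\log a)}$ choices of $p$, $q$ and the rounded state.

Fix one choice, and let $P$ be the probability of \eqref{slow}. Continue the process after time $a$ with independent points. By monotonicity, translation invariance and the Markov property, with probability at least $P^m$ we have $x_i(ma)\ge x_{i-mq}(0)-m$ for all $i$. In that case $\mathcal D(ma)\le m(qa+p)$. For large $a$ we have $\chi_p>0$, so \eqref{mgf} with $m\to\infty$ gives
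\[
\log P\le(pq+p^2/a)\chi_p-a^2g_p\le-a^2\big(\sigma(\rho)+o(1)\big),
\]
uniformly under \eqref{pq}. A union bound proves the upper bound in Proposition \ref{P8}.

\subsection{The lower bound in Proposition \ref{P8}}

We build the torus from narrow rings. Fix $\varepsilon>0$ and then a large $p$. Put $L=p/\rho$ and $a=ML$, where the integer $M$ tends to infinity. Start the process on the ring of length $L$ from a fixed state with $h_0(0)=0$. Put
\[
V=\frac{p\,\mathcal D(a)}{L^2a},\qquad b(y)=h_y(0).
\]
Then \eqref{mgf} reads $\EE e^{-La\chi_pV}=e^{-Lag_p+O(1)}$.

By \eqref{deriv}, there are $\alpha_-<\alpha<\alpha_+$ such that
\[
\Big|\frac{g(\alpha_\pm)-g(\alpha)}{\chi(\alpha_\pm)-\chi(\alpha)}-\rho^2\Big|<\varepsilon,
\]
and the same holds for $g_p,\chi_p$ when $p$ is large. Tilt the law by $e^{-La\chi_p(\alpha)V}$. Chernoff's bound, with \eqref{mgf} at $\alpha_\pm$, shows that $|V-\rho^2|\le\varepsilon$ with tilted probability tending to one. Removing the tilt, we get
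\begin{equation}\label{ringlower}
\PP(V\le\rho^2+\varepsilon)\ge\exp\big(-La(\sigma(\rho)+O(\varepsilon))\big).
\end{equation}
By \eqref{disp}, $b(a)\le\mathcal D(a)/L+p$. So the lower bound \eqref{ringlower} also holds for the decreasing event $\{b(a)\le q\}$, where $q=\lfloor(\rho+\varepsilon/\rho)a+p\rfloor$.

Divide $(0,a]$ into $Mp^2=\rho^2La$ equal time intervals. The number of points on the ring in each interval is Poisson with mean $\rho^{-2}$. For large $p$, the decreasing event that all these numbers are at most $\sqrt p$ has probability at least $e^{-\varepsilon La}$. Each point raises $b$ by at most one. By the Harris inequality, we may thus require, without changing the form of \eqref{ringlower}, that $b(a)\le q$ and that $b$ increases by at most $\sqrt p$ in each interval.

The number of possible restrictions of $b$ to the grid is at most
\[
\binom{Mp^2+q}{q}=e^{O(Mp\log p)}\le e^{\varepsilon La}.
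\]
Hence there is a deterministic profile $b_*$ on the grid, with $b_*(0)=0$, $b_*(a)\le q$ and increments in $[0,\sqrt p\,]$, such that the event $\mathcal E=\{b=b_*\text{ on the grid}\}$ still satisfies a bound of the form \eqref{ringlower}. Extend $b_*$ as a right-continuous step function. On $\mathcal E$, formula \eqref{var} gives
\begin{equation}\label{strip}
\ell\big((0,L]\times(y,y']\big)\le h_{y'}(L)-h_y(0)\le p+\sqrt p+b_*(y')-b_*(y)
\end{equation}
for $0\le y\le y'\le a$.

Now require that the translate of $\mathcal E$ occurs in each of the $M$ strips $((j-1)L,jL]\times(0,a]$. By independence, this has probability at least $\exp(-a^2(\sigma(\rho)+O(\varepsilon)))$. A chain of $\Pi_a$ in a window passes through at most $M+1$ consecutive strips, during consecutive time intervals. The bounds \eqref{strip} telescope, and give
\[
\cC(a)\le(M+1)(p+\sqrt p)+q\le(2\rho+O(\varepsilon))a.
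\]
Stochastic monotonicity removes the restriction $a\in L\ZZ$. Letting $\varepsilon\to0$, we find, for every $\rho'\in(\rho,1)$,
\[
\liminf_{a\to\infty}a^{-2}\log\PP(\cC(a)\le2\rho'a)\ge-\sigma(\rho).
\]
Letting $\rho$ increase to $\rho'$ completes the proof of Proposition \ref{P8}.

\section{Proof of Theorem \ref{thm1}}\label{sec5}

Let $|x|\le(\log n)^{1/3}$, and put
\[
u=\frac14(\log n)^{2/3}+\frac{x-\frac13\log\log n-\log2\pi}{(\log n)^{1/3}},\qquad k=\lceil2\sqrt n+un^{1/6}\rceil.
\]
Then $\{G_n<x\}=\{C_n<k\}$. Let $a_\pm=\sqrt n\pm n^{1/12}$. Stochastic monotonicity and Chebyshev's inequality for the number of Poisson points give
\begin{equation}\label{depois}
\PP(\cC(a_+)<k)-O(n^{-1/6})\le\PP(C_n<k)\le\PP(\cC(a_-)<k)+O(n^{-1/6}).
\end{equation}
Write $k=2a_\pm\cosh\theta_\pm$. Then $\theta_\pm=\sqrt u\,n^{-1/6}(1+O(n^{-1/12}))$ and $a_\pm\theta_\pm^3=u^{3/2}+o(1)$. Uniformly in $x$, we have
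\[
\frac43u^{3/2}=\frac16\log n-\frac13\log\log n-\log2\pi+x+o(1),\qquad4\pi\sqrt u\sim2\pi(\log n)^{1/3}.
\]
So both pairs $(a_\pm,k)$ satisfy \eqref{regime}, with $\mu=(1+o(1))e^{-x}$. Proposition \ref{P7} holds along arbitrary sequences. Together with \eqref{depois}, it therefore gives
\begin{equation}\label{uniform}
\PP(G_n<x)=\exp\big(-(1+o(1))e^{-x}\big)+O(n^{-1/60}),
\end{equation}
uniformly for $|x|\le(\log n)^{1/3}$. This proves the convergence in distribution.

We turn to the moments. By \eqref{uniform}, $\PP(|G_n|>x)\lesssim e^{-x}$ for $0\le x\le(\log n)^{1/3}$. For larger $x$ a crude estimate suffices. On one side, $C_n\ge L_n$, and $\EE|L_n-2\sqrt n|^m=O(n^{m/6})$ for each $m$ by \cite{BDJ}. On the other side, \eqref{sandwich} and monotonicity give $\PP(C_n\ge l)\lesssim n\,\PP(\cL(\sqrt n)\ge l)$. By \eqref{tail2},
\[
\PP(C_n\ge2\sqrt n+n^{1/6}\log n)\lesssim n\,e^{-(\log n)^{3/2}}.
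\]
Since $C_n\le n$, it follows that $\EE|G_n|^{2m}$ is bounded by a power of $\log n$. The Cauchy--Schwarz inequality now gives
\[
\EE\big[|G_n|^m;\ |G_n|>(\log n)^{1/3}\big]\le(\log n)^{O(1)}e^{-\frac12(\log n)^{1/3}}\to0.
\]
Thus every moment of $|G_n|$ is bounded, and all moments of $G_n$ converge. The Gumbel law has mean $\gamma_E$ and variance $\pi^2/6$, and Theorem \ref{thm1} follows.

\section{Proof of Theorem \ref{thm2}}\label{sec6}

Fix $\alpha$, and put $\rho=\sin\alpha/\alpha$ and $\nu=1-g(\alpha)\in(0,1)$. Let $N$ be the number of points of $\Pi$ in $(0,a]^2$. Changing the intensity gives
\[
\EE\big[e^{tN};\ \cC(a)\le2\rho a\big]=e^{a^2(e^t-1)}\,\PP\big(\cC(ae^{t/2})\le2\rho a\big).
\]
By Proposition \ref{P8}, for $t$ near $0$ this equals $\exp(a^2\Phi(t)+o(a^2))$, where
\[
\Phi(t)=e^t-1-e^t\sigma(\rho e^{-t/2}).
\]
Define $\alpha_t$ by $\sin\alpha_t/\alpha_t=\rho e^{-t/2}$; it increases with $t$. By \eqref{deriv} we have $d\sigma/d(\rho^2)=-\chi$, and therefore
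\begin{equation}\label{Phi}
\Phi'(t)=e^t\big(1-g(\alpha_t)\big)=\frac{4\rho^2}{x(\alpha_t)^2}.
\end{equation}
The function $\Phi$ is convex, as a limit of convex functions. So $x(\cdot)$ is nonincreasing near $\alpha$, which was arbitrary. It is also analytic, with limits $2$ at $0$ and $0$ at $\pi$. Hence it is a decreasing bijection onto $(0,2)$, and $I$ is continuous.

Let $x=x(\alpha)$, and let $\Psi(y)=1-y+y\log y$ be the Poisson rate function. A direct calculation gives
\begin{equation}\label{Ilink}
\frac{\sigma(\rho)-\Psi(\nu)}{\nu}=-\log\nu-\frac{\rho^2\chi(\alpha)}{\nu}=I(x).
\end{equation}
For the upper bound, take $a^2=n/\nu$, so that $2\rho a=x\sqrt n$. Then
\[
\PP(\cC(a)\le2\rho a)\ge\PP(N=n)\,\PP(C_n\le x\sqrt n),\qquad\PP(N=n)=e^{-a^2\Psi(\nu)+o(n)}.
\]
Proposition \ref{P8} and \eqref{Ilink} give $\limsup n^{-1}\log\PP(C_n\le x\sqrt n)\le-I(x)$.

For the lower bound, fix $x'\in(x,2)$. Take $a^2=n/(\nu-\varepsilon)$, with $\varepsilon>0$ so small that $2\rho a\le x'\sqrt n$ and $\nu+\varepsilon<1$. By \eqref{Phi}, $\Phi'(0)=\nu$. Chernoff's bound therefore shows that, conditionally on $\cC(a)\le2\rho a$, the ratio $N/a^2$ tends to $\nu$ in probability. For large $n$, monotonicity gives
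\begin{align*}
\PP(\cC(a)\le2\rho a)&\le2\,\PP\big(\cC(a)\le2\rho a,\ n\le N\le(\nu+\varepsilon)a^2\big)\\
&\le2e^{-a^2\Psi(\nu+\varepsilon)}\,\PP(C_n\le x'\sqrt n).
\end{align*}
Letting $n\to\infty$ and then $\varepsilon\to0$, we obtain $\liminf n^{-1}\log\PP(C_n\le x'\sqrt n)\ge-I(x)$. Finally, let $x$ increase to $x'$. This proves Theorem \ref{thm2}.

\appendix
\section{Estimates for Bessel functions}

Let $A,B>0$ and $0<\eta\le1$, and suppose that $\kappa=Ae^\eta-Be^{-\eta}>0$. Let $e_m$ be the coefficient of $z^m$ in $e^{Az-B/z}$; when $A=B=c$, this is $J_m(2c)$. Then, for all $m\in\ZZ$ and with absolute constants,
\begin{align}
|e_m|&\lesssim\kappa^{-1/2}e^{\kappa-\eta m},\label{A1}\\
|e_{m\pm1}-e^{\mp\eta}e_m|&\lesssim\kappa^{-1}e^{\kappa-\eta m}.\label{A2}
\end{align}
To prove these bounds, apply Cauchy's formula on the circle $z=e^{\eta+i\phi}$, $|\phi|\le\pi$. On this circle,
\[
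|e^{Az-B/z}|=e^{\kappa\cos\phi}\le e^{\kappa-2\kappa\phi^2/\pi^2},
\]
which gives \eqref{A1}. In \eqref{A2} the integrand has the additional factor $z^{\mp1}-e^{\mp\eta}=O(|\phi|)$.

Under \eqref{regime}, and uniformly for integers $l$ with $l\theta$ bounded, we also have
\begin{equation}\label{A3}
J_{k+l}(2a)=(1+o(1))\,(4\pi a\theta)^{-1/2}e^{2a\sinh\theta-\theta(k+l)}.
\end{equation}
Indeed, take $\eta=\theta$, so that the circle passes through the saddle point, and put $\phi=v/\sqrt{a\theta}$. After the factor $e^{2a\sinh\theta-\theta(k+l)}$ is removed, the integrand is
\[
\exp\big(2a\sinh\theta\,(\cos\phi-1)+ik(\sin\phi-\phi)-il\phi\big).
\]
For fixed $v$, both $k\phi^3$ and $l\phi$ are $O((a\theta^3)^{-1/2})$. So the integrand tends to $e^{-v^2}$, and it is dominated by $e^{-4v^2/\pi^2}$. This proves \eqref{A3}.

\end{document}
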